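\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\A}{\mathbb{A}}\newcommand{\C}{\mathbb{C}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
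\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{K-moduli of blow-ups of projective bundles and of log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mallory proved that a certain blow-up $Y$ of a $\P^1$-bundle over a Fano manifold $V$, with center over a smooth divisor $B$, is K-semistable or K-polystable exactly when a pair $(V,aB)$ is. We remove all smoothness and Cartier hypotheses. We then show that, in every dimension at least three, the construction identifies the K-moduli space of the pairs with a union of connected components of a K-moduli space of Fano varieties. Using toric fibres in place of conics, we prove both statements with $a$ replaced by any rational coefficient. Thus every K-moduli space of log Fano pairs $(V,cB)$ with $B$ proportional to $-K_V$ is a union of connected components of a K-moduli space of Fano varieties without boundary.
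\end{abstract}

\maketitle

\section{Introduction}

K-semistable log Fano pairs with fixed numerical invariants form an algebraic stack with a projective good moduli space, the K-moduli space (see \cite{LXZ22,Xu25}). Describing a connected component of this space is harder than deciding the K-stability of its smooth members. One must find all K-semistable limits, and then all deformations of those limits. For pairs $(V,cB)$ with $B$ proportional to $-K_V$ one can vary $c$ and follow the wall crossings \cite{ADL23,ADL24}. It is therefore useful to know when a moduli space of such pairs is also a moduli space of Fano varieties.

Let $V$ be a Fano manifold of dimension $n-1$, let $L$ be a line bundle with $-K_V\sim_\Q rL$ and $r>1$, and let $B\sim_\Q lL$ be a smooth divisor, where $0\le l<r+1$. Blow up $\P_V(L\oplus\cO_V)$ along the copy of $B$ in a positive section. Mallory \cite[Theorems 1.1 and 1.3]{Mal24} showed that the result is K-semistable (resp.\ K-polystable) if and only if $l=2$ and $(V,aB)$ is so, where
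\begin{equation}\label{eq:a}
a=\frac{r^{n+1}-(r-1)^{n+1}-(n+1)(r-1)^n}{2(n+1)(r^n-(r-1)^n)}
=\frac{\int_0^1u(r-u)^{n-1}\,du}{2\int_0^1(r-u)^{n-1}\,du}.
\end{equation}
He left the singular case and the consequences for K-moduli to future work.

In a limit, $V$ may be singular, $B$ may be non-reduced, and $L$ need not be Cartier. So let $V$ be any $\Q$-Fano variety of dimension $n-1\ge1$. Let $L$ and $B\ge0$ be $\Q$-Cartier Weil divisors with $r$ and $l$ as above, and put
\begin{equation}\label{eq:Y}
Y(V,L,B)=\Proj\bigoplus_{m\ge0}\ \bigoplus_{|u|\le m}H^0\big(V,-mK_V-uL-\max(0,-u)B\big)\chi^u .
\end{equation}
If $L$ and $B$ are Cartier, this is the blow-up just described (Lemma~\ref{conic}).

\begin{thm}\label{main}
The variety $Y(V,L,B)$ is $\Q$-Fano. It is K-semistable (resp.\ K-polystable) if and only if $l=2$ and $(V,aB)$ is a K-semistable (resp.\ K-polystable) log Fano pair.
\end{thm}

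Our main result turns this equivalence into an isomorphism of moduli spaces. The stacks of pairs are defined precisely in Definition~\ref{family}.

\begin{thm}\label{moduli}
Fix $n\ge3$ and rational numbers $r>1$ and $\kappa>0$. Let $\cP$ be the stack of K-semistable pairs $(V,aB)$ of dimension $n-1$, together with a divisor class $L$ such that $B\in|2L|$, $-K_V\sim_\Q rL$ and $L^{n-1}=\kappa$. Let $\cM$ be the K-moduli stack of $\Q$-Fano $n$-folds of volume $2(r^n-(r-1)^n)\kappa$.

Then \eqref{eq:Y} defines a smooth affine morphism $\cP\to\cM$ with open and closed image. It induces an isomorphism of schemes from the good moduli space of $\cP$ onto a union of connected components of the good moduli space of $\cM$.
\end{thm}

\begin{cor}
For $n\ge3$, the K-semistable varieties $Y(V,L,B)$ with $B\in|2L|$ are closed under small $\Q$-Gorenstein deformations and under K-semistable $\Q$-Gorenstein limits.
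\end{cor}

These theorems reach only one coefficient for each $n$ and $r$. A construction with toric fibres reaches every coefficient, including those on walls, and does not need $B$ to be divisible by $2$.

\begin{thm}\label{all}
Fix $d\ge1$ and positive rational numbers $r,\kappa,c$ with $c<r$. Consider $\Q$-Fano varieties $V$ of dimension $d$ with an effective Weil divisor $B$ such that $-K_V\sim_\Q rB$ and $B^d=\kappa$. There is a construction of a $\Q$-Fano variety $Y$ from $(V,B)$ with the following properties.
\begin{enumerate}
\item $Y$ is K-semistable (resp.\ K-polystable) if and only if $(V,cB)$ is.
\item The map $(V,cB)\mapsto Y$ is an isomorphism of schemes from the K-moduli space of these pairs onto a union of connected components of a K-moduli space of $\Q$-Fano varieties.
\end{enumerate}
\end{thm}

The condition $c<r$ says exactly that $-(K_V+cB)$ is ample. The varieties in Theorem~\ref{all} are singular, and their dimension depends on $c$. We assume throughout that $B$ is proportional to $-K_V$.

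The closest predecessor of Theorem~\ref{moduli} is due to Cheltsov, Duarte Guerreiro, Fujita, Krylov and Martinez-Garcia \cite[Corollaries 1.14 and 1.15]{CDGFKMG23}. They describe the K-moduli components of the threefold families 3.9 and 4.2, where $V$ is always $\P^2$ or $\P^1\times\P^1$. We use their conic bundle model of the blow-up. Miao and Wang \cite{MW23} treat weighted K-moduli of the families 2.28 and 3.14. Wang \cite[Theorems 1.1 and 1.6]{Wan24} gives a general reduction of K-stability along a torus action, which offers another route to Theorem~\ref{main} once the anticanonical ring is known. The principal new results here are therefore Theorems~\ref{moduli} and~\ref{all}.

We describe $Y$ by a convex divisor-valued function on a polytope, as in \cite{AH06,IS17}. One computation then gives the $\beta$-invariants of all invariant valuations. For the moduli statements, we show that every deformation of $Y$ keeps the torus action, and that every equivariant deformation comes from the pair. The second step follows Altmann's principle that such deformations are governed by Minkowski decompositions \cite{Alt97}. For Theorem~\ref{all} we choose a polytope that gives the coefficient $c$ exactly. We then remove unwanted deformations by dividing by a finite group acting freely in codimension two, in the manner of Schlessinger \cite{Sch71}.

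\tableofcontents

\section{Preliminaries}

We work over $\C$. A $\Q$-Fano variety is a klt projective variety with ample anticanonical divisor. Let $E$ be a $\Q$-Cartier Weil divisor on a klt projective variety $X$. Then $\cO_X(E)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98}, so removing a closed set of codimension at least $3$ changes neither its $H^0$ nor its $H^1$. If $E-K_X$ is ample, its higher cohomology vanishes by the Kawamata--Viehweg theorem.

A divisorial valuation is a positive rational multiple of the order of vanishing along a prime divisor over $X$. For a log Fano pair $(X,\Delta)$ we put $\beta_{X,\Delta}=A_{X,\Delta}-S_{X,\Delta}$. Here $A_{X,\Delta}$ is the log discrepancy. The number $S_{X,\Delta}(v)$ is the limit of the averages of $v(s)/m$ over bases of $H^0(-m(K_X+\Delta))$ compatible with the filtration by $v$ \cite{BJ20}.

\begin{thm}[\cite{Fuj19,Li17,BX19,LWX21,Zhu21}]\label{criterion}
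Let $(X,\Delta)$ be a log Fano pair and let $\T\subset\Aut(X,\Delta)$ be a torus.
\begin{enumerate}
\item The pair is K-semistable if and only if $\beta_{X,\Delta}(v)\ge0$ for all $\T$-invariant divisorial valuations $v$.
\item Suppose that the pair is K-semistable and $\T$ is maximal. Then the pair is K-polystable if and only if every $\T$-invariant divisorial valuation with $\beta_{X,\Delta}(v)=0$ comes from a rational cocharacter of $\T$, that is, is trivial on $\C(X)^\T$.
\end{enumerate}
\end{thm}

Families $X\to S$ of $\Q$-Fano varieties, including infinitesimal deformations, are required to satisfy Koll\'ar's condition: all $\omega_{X/S}^{[m]}$ are flat over $S$ and commute with base change.

\begin{thm}[K-moduli; see \cite{BX19,LWX21,LXZ22,Xu25}]\label{kmod}
K-semistability is open in families. K-semistable $\Q$-Fano varieties of fixed dimension and volume form an algebraic stack of finite type with a projective good moduli space, and its closed points are the K-polystable varieties. A family of K-semistable log Fano pairs over a punctured smooth curve has a K-semistable limit after finite base change. Every K-semistable log Fano pair has a special degeneration to a K-polystable one.
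\end{thm}

Below, $(A,\fm)$ denotes an Artin local $\C$-algebra with residue field $\C$.

\begin{lemma}\label{log}
Let $X_A$ be a flat deformation over $A$ of a normal variety $X$ with $H^0(X,\cO_X)=\C$. The map $\Pic X_A\to\Pic X$ has torsion-free kernel and cokernel. It is injective if $H^1(\cO_X)=0$, and surjective if $H^2(\cO_X)=0$. The Cartier divisors on $X_A$ that restrict to zero on $X$ form a $\Q$-vector space.
\end{lemma}

\begin{proof}
The kernel is $H^1(1+\fm\cO_{X_A})$, and the cokernel embeds in $H^2(1+\fm\cO_{X_A})$. The divisors in question are the sections of $(1+\fm Q)/(1+\fm\cO_{X_A})$, where $Q$ is the local ring at the generic point. The logarithm identifies $1+\fm\cO_{X_A}$ with $\fm\cO_{X_A}$, which is an iterated extension of copies of $\cO_X$. It also identifies $1+\fm Q$ with $\fm Q$.
\end{proof}

\section{Conic Bundles and Toric Fibrations over Singular Fano Varieties}\label{sec:geo}

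Let $M$ and $N$ be dual lattices and let $\T=\Spec\C[M]$. Fix a polytope
\[
P=\{u\in M_\R:\langle u,w_i\rangle\ge-1\text{ for all }i\}
\]
whose facet normals $w_i$ are primitive in $N$. Fix also a non-linear function $\varphi$ on $M_\R$ which is the maximum of finitely many elements of $N$.

Let $V$ be a $\Q$-Fano variety of dimension $d$. Let $B\ge0$ and $\Lambda(u)$, for $u\in M$, be Weil divisors that are $\Q$-linearly equivalent to multiples of $K_V$, with $\Lambda$ additive in $u$. Define $D$ and $h$ by
\[
D(u)=\Lambda(u)+\varphi(u)B,\qquad -K_V-D(u)\sim_\R h(u)(-K_V),
\]
and assume that $h>0$ on $P$. Since $D(u)+D(u')\ge D(u+u')$, we may put
\[
\cR=\bigoplus_{m\ge0}\ \bigoplus_{u\in mP\cap M}\cO_V(-mK_V-D(u))\chi^u,\qquad \theta\colon Y=\Proj_V\cR\to V.
\]
Write $R=\bigoplus R_{m,u}$ for the ring of global sections of $\cR$. The torus $\T$ acts on $Y$, and $\C(Y)$ is the fraction field of $\C(V)[M]$.

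The $\T$-invariant divisorial valuations of $\C(Y)$ are the nontrivial valuations of the form
\[
v_{\mu,\xi}\Big(\sum g_u\chi^u\Big)=\min_u\big(\mu(g_u)+\langle u,\xi\rangle\big),
\]
where $\xi\in N_\Q$ and $\mu$ is a divisorial or trivial valuation on $V$ (see \cite[Section 4]{BHJ17} and \cite{Li22}).

Choose a rational top form $\eta_V$ with divisor $K_V$. Let $\eta$ be its wedge product with an invariant volume form of $\T$, and let $K_Y$ be the divisor of $\eta$. For $v=b\ord_E$ put $a_v(\eta)=b(1+\ord_E\eta)$, and put $a_v=0$ if $v$ is trivial. Then
\begin{equation}\label{eq:form}
a_{v_{\mu,\xi}}(\eta)=a_\mu(\eta_V).
\end{equation}
Indeed, take local coordinates $y_1,\dots,y_d$ on a smooth model of $V$ such that $\mu$ is a non-negative multiple of $\ord_{y_1}$. Write $\eta_V=g\,d\log y_1\wedge dy_2\wedge\dots\wedge dy_d$. The valuation $v_{\mu,\xi}$ is monomial in $y_1$ and the characters, so both sides equal $\mu(g)$.

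\begin{lemma}\label{structure}
The variety $Y$ is normal, $-K_Y$ is $\Q$-Cartier and ample, and $R$ is the anticanonical ring of $Y$ with its canonical weight grading. Each fibre of $\theta$ has dimension $\rk M$ and consists of finitely many orbits. Let $H$ be the sum of the invariant prime divisors that dominate $V$. Then $K_Y=\theta^*K_V-H$. For $m\ge0$ and any $\Q$-Cartier Weil divisor $E$ on $V$,
\begin{equation}\label{eq:push}
\theta_*\cO_Y(mH+\theta^*E)=\bigoplus_{u\in mP\cap M}\cO_V(E-D(u))\chi^u .
\end{equation}
\end{lemma}

\begin{proof}
The algebra $\cR$ is defined by inequalities on valuations, so it is normal. Let $W\to\A^1$ be the toric morphism given by the polyhedron $\{(u,z):u\in P,\ z\ge\varphi(u)\}$. Its general fibre is the toric variety of $P$. Its special fibre is the reduced union of the toric varieties of the domains of linearity of $\varphi$ on $P$.

Choose $k$ such that $kK_V$, $kB$ and all $k\Lambda(u)$ are Cartier. Then $\cR$ is finite over its subalgebra of degrees $(m,u)\in k(\Z\times M)$. Locally on $V$, the Proj of this subalgebra is $V\times_{\A^1}W$, where $V\to\A^1$ is an equation of $kB$. This gives finite generation and the assertion on fibres.

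Consequently an invariant prime divisor of $Y$ dominates either $V$ or a prime divisor $Z\subset V$. Over $\C(V)$ and over $\cO_{V,Z}$ the scheme $Y$ is toric. So the valuations of these divisors are the $v_{0,w_i}$ and the $v_{\ord_Z,-\ell}$, where $\ell\in N$ runs over the linear pieces of $u\mapsto\ord_ZD(u)$. This list gives \eqref{eq:push}. Together with \eqref{eq:form} it gives $K_Y=\theta^*K_V-H$. Hence $\cR_m=\theta_*\cO_Y(-mK_Y)$.

Subdivide $P$ into the domains of linearity of $\varphi$, and let $m$ be sufficiently divisible. The $\theta$-ample line bundle $\cO_Y(m)$ is generated by the summands of $\cR_m$ at the vertices of the subdivision. Each of the valuative inequalities is an equality for one of these generators, so $\cO_Y(m)=\cO_Y(-mK_Y)$. These summands are ample line bundles because $h>0$. They define a finite morphism from $Y$ to the projectivization of an ample vector bundle, so $-K_Y$ is ample.
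\end{proof}

\begin{lemma}\label{value}
Let $v=v_{\mu,\xi}$ and $0\ne s\in R_{m,u}$. Regard $s$ as a section of $-mK_Y$ when applying $v$, and as a section of $-mK_V-D(u)$ when applying $\mu$. Then
\begin{equation}\label{eq:value}
v(s)-mA_Y(v)=\mu(s)+\mu(D(u))+\langle u,\xi\rangle-mA_V(\mu).
\end{equation}
In particular, $Y$ is $\Q$-Fano.
\end{lemma}

\begin{proof}
For $s=g\chi^u$ we have $v(s)=\mu(g)+\langle u,\xi\rangle-mv(K_Y)$ and $\mu(s)=\mu(g)-m\mu(K_V)-\mu(D(u))$. By \eqref{eq:form}, $A_Y(v)+v(K_Y)=A_V(\mu)+\mu(K_V)$. These three identities give \eqref{eq:value}.

If $\mu$ is nontrivial, choose $s\in R_{m,0}$ with $\mu(s)=0$. Since $v(s)\ge0$, we get $A_Y(v)\ge A_V(\mu)>0$. If $\mu$ is trivial, choose $s$ with $\langle u,\xi\rangle<0$ to get $A_Y(v)>0$. As $Y$ has an equivariant log resolution, it is klt.
\end{proof}

The variety $Y(V,L,B)$ is the case $M=\Z$, $P=[-1,1]$, $\Lambda(u)=uL$, $\varphi(u)=\max(0,-u)$. In this case the rational functions $\chi$, $\chi^{-1}$ and $1$ define sections
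\[
x\in H^0(H+\theta^*L),\qquad y\in H^0(H+\theta^*(B-L)),\qquad z\in H^0(H).
\]
They satisfy $xy=fz^2$, where $f$ is the equation of $B$.

\begin{lemma}\label{conic}
Let $Y=Y(V,L,B)$, and suppose that $kL$ and $kB$ are Cartier. Then $(\bar x:\bar y:\bar z)=(x^k:y^k:z^k)$ identifies $Y/\boldsymbol\mu_k$ with the conic bundle $\bar x\bar y=f^k\bar z^2$ over $V$. If $k=1$, then $Y$ is the blow-up of $\P_V(L\oplus\cO_V)$ along the copy of $B$ in a positive section.
\end{lemma}

\begin{proof}
We have $Y=\Proj_V\bigoplus_m\theta_*\cO_Y(mH)$. By \eqref{eq:push}, the subalgebra in which $k$ divides both $m$ and $u$ is generated by $\bar x,\bar y,\bar z$, with the stated relation. For $k=1$, the morphism $(x:z)=(fz:y)$ is the blow-up of the complete intersection $x=f=0$, and the section $x=0$ has normal bundle $L$. Compare \cite[Section 2]{CDGFKMG23}.
\end{proof}

\section{Proof of Main Theorems}

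\subsection{K-Semistability}
We keep the general setting of Section~\ref{sec:geo}. Let $\nu$ be the probability measure on $P$ proportional to $h(u)^d\,du$, and put $c=\int\varphi\,d\nu$.

\begin{prop}\label{ss}
If the barycenter of $\nu$ is not $0$, then $Y$ is K-unstable. If it is $0$, then
\[
\beta_Y(v_{\mu,\xi})=\beta_{V,cB}(\mu),
\]
and $Y$ is K-semistable if and only if $(V,cB)$ is a K-semistable log Fano pair.
\end{prop}

\begin{proof}
The divisors $-mK_V-D(u)$ lie in a finitely generated subgroup of $\Cl(V)$ of rank one. So they lie in finitely many progressions $E+jE'$, with $E'$ ample and Cartier. The sheaf $\cO(E+jE')$ can be placed between $\cO((j-j_0)E')$ and $\cO((j+j_0)E')$ for a fixed $j_0$. Also $h$ is bounded away from zero on $P$. Therefore, uniformly for $u\in mP\cap M$,
\[
\dim R_{m,u}=\frac{(mh(u/m))^d}{d!}(-K_V)^d+o(m^d),
\]
and the average of $\mu$ over a compatible basis of $R_{m,u}$ is $mh(u/m)S_V(\mu)+o(m)$. The union of these bases over $u$ is compatible with $v=v_{\mu,\xi}$. Averaging \eqref{eq:value} and letting $m\to\infty$ gives
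\[
\beta_Y(v)=A_V(\mu)-\int_P\big(h(u)S_V(\mu)+\mu(D(u))+\langle u,\xi\rangle\big)\,d\nu .
\]
Taking $\mu$ trivial proves the first assertion.

Suppose that the barycenter is $0$. Then $c>0$ by Jensen's inequality, and $\int D\,d\nu=cB$. Thus $-(K_V+cB)\sim_\Q(\int h\,d\nu)(-K_V)$ is ample, and the right side of the formula is $\beta_{V,cB}(\mu)$. If this is non-negative for every divisorial $\mu$, then $A_{V,cB}(\mu)>0$, so the pair is klt. Now apply Theorem~\ref{criterion}(1).
\end{proof}

\subsection{K-Polystability}
We first recover the base from $Y$ and the torus action. We have $V=\Proj\bigoplus_mR_{m,0}$, and the module $\bigoplus_mR_{m+i,u}$ defines the sheaf
\[
\cF_{i,u}=\cO_V(-iK_V-D(u))\qquad(i\in\Z,\ u\in M).
\]
Write $\cF_u=\cF_{0,u}$. The locus where some invariant pluri-anticanonical section is nonzero is the dense open set $Y^\aff=\Spec_V\bigoplus_u\cF_u$. The sheaf $\cF_{i,u}$ is the weight $u$ part of the direct image of $\omega^{[-i]}_{Y^\aff}$. The multiplication $\cF_u\otimes\cF_{u'}\to\cF_{u+u'}$ has divisor of zeros $\delta(u,u')B$, where
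\[
\delta(u,u')=\varphi(u)+\varphi(u')-\varphi(u+u').
\]

\begin{prop}\label{ps}
Suppose that $Y$ is K-semistable. Then $Y$ is K-polystable if and only if $(V,cB)$ is.
\end{prop}

\begin{proof}
By the description above, the centralizer of $\T$ in $\Aut(Y)$ maps to $\Aut(V,B)$. An element of the kernel acts on each $\cF_u$ by a scalar, multiplicatively in $u$. So the kernel is $\T$. The group $\Aut^0(V,B)$ acts trivially on $\Cl(V)$. Each of its elements therefore lifts to $Y$, after multiplying a basis of characters by suitable rational functions. It follows that a maximal torus $\T'\supset\T$ of $\Aut(Y)$ gives a maximal torus $\T'/\T$ of $\Aut(V,B)$.

Each space $\C(V)\chi^u$ contains a $\T'$-eigenfunction. Hence $v_{\mu,\xi}$ is $\T'$-invariant if and only if $\mu$ is $\T'/\T$-invariant. The two valuations agree on $\C(Y)^{\T'}=\C(V)^{\T'/\T}$, and they have the same $\beta$-invariant. Apply Theorem~\ref{criterion}(2).
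\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $rh(u)=r-u$ for $u\ge0$, and $rh(u)=r-(l-1)|u|$ for $u\le0$. So $h>0$ on $P$, and $Y$ is $\Q$-Fano. The barycenter of $\nu$ is a positive multiple of
\[
\int_0^1u\big((r-u)^{n-1}-(r-(l-1)u)^{n-1}\big)\,du,
\]
which vanishes exactly when $l=2$. In that case $c=a$ by \eqref{eq:a}. Propositions~\ref{ss} and~\ref{ps} finish the proof.
\end{proof}

\subsection{Families}
Fix $d\ge1$ and positive rational numbers $r$ and $\kappa$.

\begin{definition}
A \emph{shape} consists of $M,P,\varphi$ as in Section~\ref{sec:geo}, an integer $e\ge1$ and an element $q\in N$, such that $\psi=q+e\varphi$ satisfies the following conditions.
\begin{enumerate}
\item[(S1)] $P=-P$, $\psi(-u)=\psi(u)$, and $\psi<r$ on $P$.
\item[(S2)] There are $u_1,u_2,u_3\in M$ with $\psi(u_1)=1$ and $\delta(u_2,u_3)=1$.
\item[(S3)] Every function $M\to\Q$ that is additive on each cone of linearity of $\varphi$ is the sum of a linear function and a multiple of $\varphi$.
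\end{enumerate}
A \emph{triple} $(V,L,f)$ consists of a $\Q$-Fano variety $V$ of dimension $d$, a Weil divisor $L$ with $-K_V\sim_\Q rL$ and $L^d=\kappa$, and a nonzero section $f\in H^0(V,eL)$. We write $B$ for the divisor of $f$.
\end{definition}

A shape and a triple give a variety $Y$ by taking $\Lambda(u)=\langle u,q\rangle L$, so that $D(u)\sim\psi(u)L$. By (S1) the barycenter of $\nu$ is $0$, and
\begin{equation}\label{eq:c}
c=\frac{\int_P\psi\,(r-\psi)^d\,du}{e\int_P(r-\psi)^d\,du},\qquad
\vol(-K_Y)=\frac{(d+\rk M)!}{d!}\,\kappa\int_P(r-\psi)^d\,du .
\end{equation}
We call the triple K-semistable if $(V,cB)$ is. For $r>1$, the \emph{conic shape} is the one giving \eqref{eq:Y} with $B\in|2L|$. It has $e=2$, $q=1$ and $\psi(u)=|u|$, and (S1)--(S3) are immediate.

\begin{definition}\label{family}
A \emph{family of triples} over $S$ consists of a flat projective morphism $V\to S$, a line bundle $\cL$ on its smooth locus $j\colon U\hookrightarrow V$, and a section $f$ of $\cL^e$. We require that the geometric fibres are triples, and that all the sheaves $j_*(\omega_{U/S}^i\otimes\cL^k)$, for $i,k\in\Z$, are flat over $S$ and commute with base change. Let $\cP$ be the stack of families of K-semistable triples.
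\end{definition}

The stack $\cP$ is algebraic and locally of finite type. Indeed, once the Cartier indices are bounded, the flatness condition involves finitely many reflexive hulls, so it is representable \cite[Chapter 9]{Kol23} (compare \cite{AbH11}). The choice of $f$ is representable, and the remaining conditions are open.

For a family of triples put $\cF_{m,u}=j_*(\omega_{U/S}^{-m}\otimes\cL^{-\psi(u)})$. Define the product of sections $s,s'$ of weights $u,u'$ to be $ss'f^{\delta(u,u')}$. Then
\[
Y=\Proj_V\bigoplus_{m\ge0,\ u\in mP\cap M}\cF_{m,u}
\]
is flat over $S$, and its formation commutes with base change. By (S1), the map $u\mapsto-u$ defines an involution $\iota$ of $Y$. So the group $G=\T\rtimes\langle\iota\rangle$ acts on $Y$.

Let $Y^\circ\subset Y^\aff$ be the union of the open orbits in the fibres over $U$. Its complement in $Y^\aff$ has codimension at least $2$ in every fibre over $S$.

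\begin{lemma}
We have $\omega^{[-m]}_{Y/S}\cong\cO_Y(m)$ equivariantly for all $m\in\Z$. Hence the construction defines a morphism $\Phi\colon\cP\to\cM$ to a K-moduli stack of $\Q$-Fano varieties.
\end{lemma}

\begin{proof}
The invariant volume form of $\T$ gives isomorphisms $\cO_Y(1)\cong\theta^*\omega_{U/S}^{-1}\cong\omega_{Y/S}^{-1}$ on $Y^\circ$. Locally over $U$, the scheme $Y$ is a base change of $W\to\A^1$. The computation of the canonical divisor in Lemma~\ref{structure} applies to $W$. So the composite isomorphism extends over the whole smooth locus of $\theta^{-1}(U)\to U$. The complement of this locus has codimension at least $2$ in each fibre $Y_s$, since $W\to\A^1$ has normal general fibre and reduced special fibre.

The sheaves $\cO_Y(m)$ are flat over $S$ and commute with base change. By Lemma~\ref{structure} they restrict to the $S_2$ sheaves $\omega_{Y_s}^{[-m]}$. So each is the direct image of its restriction to that locus, and equals $\omega^{[-m]}_{Y/S}$. The fibres are K-semistable by Proposition~\ref{ss}.
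\end{proof}

\begin{prop}\label{equivariant}
Let $Y$ come from a shape and a triple. Every $\T$-equivariant deformation $Y_A$ of $Y$ comes from a deformation of the triple.
\end{prop}

\begin{proof}
\emph{Step 1: the base.} By vanishing, the anticanonical ring $R_A$ of $Y_A$ is a flat bigraded deformation of $R$. Define $V_A$, $\cF_{i,u}$ and $Y_A^\aff$ from $R_A$ as in Section 4.2. Then $V_A$ is a flat deformation of $V$, and $\cF_{i,u}$ is a flat deformation of $\cO_V(-iK_V-D(u))$. In particular, $\cF_{i,u}$ is invertible on the smooth locus $U_A$, and is the direct image of its restriction to $U_A$. On $U_A$ we have $\cF_{i,u}=\cF_{1,0}^{\,i}\otimes\cF_u$.

The morphism $Y_A^\circ\to U_A$ is flat with smooth fibres, and the action of $\T$ trivializes its relative tangent bundle. So $\omega_{Y_A^\circ/A}$ is equivariantly the pullback of $\omega_{U_A/A}$. Since $Y^\aff\setminus Y^\circ$ has codimension at least $2$, taking invariant direct images gives $\cF_{1,0}|_{U_A}\cong\omega_{U_A/A}^{-1}$.

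\emph{Step 2: the divisor.} Let $Q$ be the local ring of $V_A$ at its generic point. Lifting a basis of characters identifies the generic stalk of $\bigoplus\cF_u$ with $Q[M]$. Thus $\cF_u|_{U_A}=\cO(-D_A(u))\chi^u$ for Cartier divisors $D_A(u)$ on $U_A$ that lift $D(u)$. The divisors
\[
D_A(u)+D_A(u')-D_A(u+u')
\]
are effective and lift $\delta(u,u')B$. If $\delta(u,u')=0$, this divisor is zero, because its local equations are units modulo $\fm$. Let $B_A$ be the divisor obtained for $(u,u')=(u_2,u_3)$. It is an effective lift of $B$.

Since $\Lambda(u)=D(u)-\varphi(u)B$ lifts for each $u$, we may choose an additive lift $\Lambda_A$ of $\Lambda$. The function
\[
\varepsilon(u)=D_A(u)-\Lambda_A(u)-\varphi(u)B_A
\]
takes values in the $\Q$-vector space of Lemma~\ref{log}. It is additive on the cones of linearity of $\varphi$. By (S3), it is a linear function plus $\varphi(u)\gamma$ for some divisor $\gamma$. By the definition of $B_A$,
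\[
\gamma=\varepsilon(u_2)+\varepsilon(u_3)-\varepsilon(u_2+u_3)=0.
\]
After changing $\Lambda_A$, we therefore have $D_A(u)=\Lambda_A(u)+\varphi(u)B_A$.

\emph{Step 3: the line bundle.} Call a line bundle on $U_A$ \emph{extendable} if some positive power extends to a line bundle on $V_A$. Each $\cF_u$ is extendable, since $\cF_u^k=\cF_{ku}$ on $U_A$, and $\cF_{ku}$ deforms a line bundle for suitable $k$.

An extendable bundle that is trivial on $U$ is trivial. Indeed, the extension of its power is trivial on $V$, hence on $V_A$ because $H^1(\cO_V)=0$, and $\ker(\Pic U_A\to\Pic U)$ is torsion-free.

Put $\cL=(\cF_{u_1}|_{U_A})^{-1}$. It follows that $\cO(\Lambda_A(u))\cong\cL^{\langle u,q\rangle}$ and $\cO(B_A)\cong\cL^e$. We choose the first isomorphisms on a basis of $M$ and extend multiplicatively. Let $f_A$ be a section of $\cL^e$ that lifts $f$ and has divisor $B_A$. Then
\[
\cF_{i,u}\cong j_*(\omega_{U_A/A}^{-i}\otimes\cL^{-\psi(u)}),
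\]
and the multiplication is given by the powers $f_A^{\delta(u,u')}$.

Taking $u$ to be a non-negative multiple of $u_1$ verifies the condition of Definition~\ref{family} for $k\le0$. The case $k>0$ follows by twisting with a power of $\cL$ that extends to a line bundle. So $(V_A,\cL,f_A)$ is a family of triples. Finally, for $u\in mP$, the map $(R_A)_{m,u}\to H^0(\cF_{m,u})$ is a map of finite flat $A$-modules which is bijective modulo $\fm$, again by vanishing. Hence it is bijective, and $Y_A$ comes from $(V_A,\cL,f_A)$.
\end{proof}

\begin{lemma}\label{extend}
Let $(V,cB)$ be a family of log Fano pairs over a discrete valuation ring essentially of finite type over $\C$. If its generic fibre comes from a triple, then that triple extends to a family of triples with underlying pair $(V,cB)$.
\end{lemma}

\begin{proof}
Extend $L$ by taking its closure. The special fibre $V_0$ is integral and principal, so the relations $-K_V\sim_\Q rL$ and $B\sim eL$ extend. Since $K_V+cB\sim_\Q-(r-ce)L$ is $\Q$-Cartier and $r>ce$, both $L$ and $K_V$ are $\Q$-Cartier. By inversion of adjunction, $V$ is klt. Hence each $\cO_V(iK_V+kL)$ is Cohen--Macaulay, and so is its restriction to $V_0$. This gives the base change condition. Rescaling $f$ by a power of a uniformizer makes it regular and nonzero on $V_0$. The rescaling can be absorbed in the identification of $\cL$ with its generic fibre if $e=1$, and in general after adjoining an $e$-th root of the uniformizer; it does not change the pair.
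\end{proof}

\begin{rem}\label{compare}
For $e=1$, the datum $(\cL,f)$ is just the divisor $B$. So $\cP$ maps by a monomorphism to the K-moduli stack of all log Fano pairs. In the cases we use, $\cP$ is of finite type by Proposition~\ref{general}, and then this map is a closed immersion by Lemma~\ref{extend}. Its image is the locus where $-K_V\sim_\Q rB$. The K-moduli space in Theorem~\ref{all} is the good moduli space of $\cP$. Other scheme structures on this locus differ from it only by nilpotents.
\end{rem}

\subsection{K-Moduli}
We consider two further properties of a shape.
\begin{enumerate}
\item[(D)] If $Y$ comes from a K-semistable triple, then the action of $\T$ extends to every infinitesimal deformation of $Y$.
\item[(I)] If $Y_1$ and $Y_2$ come from K-semistable triples and $\alpha\colon Y_1\to Y_2$ is an isomorphism, then $\alpha$ or $\iota\alpha$ is $\T$-equivariant.
\end{enumerate}

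\begin{lemma}\label{isom}
Assume \textup{(I)}. Let $\tau_1,\tau_2\in\cP(S)$, with $S$ of finite type. \'Etale locally on $S$, every isomorphism $\alpha\colon\Phi(\tau_1)\to\Phi(\tau_2)$ has the form $g\circ\Phi(\sigma)$, with $g\in G(S)$ and $\sigma\colon\tau_1\cong\tau_2$. The pair $(g,\sigma)$ is unique up to the group $\boldsymbol\mu_e$ of scalar automorphisms of $(\cL,f)$, which $\Phi$ embeds in $\T$.
\end{lemma}

\begin{proof}
Fix a closed point $s\in S$. After composing with $\iota$, we may assume that $\alpha_s$ is equivariant. By (I), $\T$ is central in $\Aut^0(Y_s)$, so it acts trivially on $H^0(T_{Y_s})$.

Suppose that two actions of $\T$ on a deformation $Y_A$ of $Y_s$ agree modulo an ideal $J$ with $\fm J=0$. They differ by a cocycle $\T\to H^0(T_{Y_s})\otimes J$. This is a homomorphism from a torus to a vector group, so it is zero. By induction, $\alpha$ is equivariant over every infinitesimal neighbourhood of $s$, and hence over an open neighbourhood.

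Now $\alpha$ identifies the bases $V_1,V_2$ and the algebras $\bigoplus\cF_u$. By (S2), it identifies $\cL_1$ with $\cL_2$ and $B_1$ with $B_2$. The ratio $f_1/f_2$ is then a unit on $S$. Extracting an $e$-th root gives $\sigma$. The remaining automorphism is equivariant and lies over the identity of $V$. It acts on each $\cF_u$ by a unit of $\cO_S$, multiplicatively in $u$. So it agrees with an element of $\T(S)$ on the schematically dense open set $Y^\aff$, and hence everywhere.

If $\Phi(\sigma)\in G(S)$, then $\sigma$ is the identity on $V$ and acts on $\cL$ by some $\zeta\in\boldsymbol\mu_e$. It acts on $\cF_u$ by $\zeta^{-\psi(u)}$. Since $\psi(u_1)=1$, this embeds $\boldsymbol\mu_e$ in $\T$.
\end{proof}

\begin{prop}\label{general}
Assume \textup{(D)} and \textup{(I)}. Then $\Phi$ is smooth and affine, and its image is open and closed. The corresponding union of connected components of the K-moduli space is a good moduli space for $\cP$.
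\end{prop}

\begin{proof}
Let $A'\to A$ be a surjection of Artin rings, let $\tau\in\cP(A)$, and let $Y'$ be an extension of $\Phi(\tau)$ to $A'$. By (D) and Proposition~\ref{equivariant}, $Y'\cong\Phi(\tau')$ for some $\tau'\in\cP(A')$. By Lemma~\ref{isom}, the induced isomorphism $\Phi(\tau'|_A)\cong\Phi(\tau)$ is $g\circ\Phi(\sigma)$. Since $g$ lifts to $G(A')$, we may assume that $g=1$. This is the lifting criterion for smoothness. In particular, the image $\cM^\circ$ of $\Phi$ is open.

Let $S\to\cP$ be a smooth cover. Then $S\to\cM^\circ$ is a smooth cover, and Lemma~\ref{isom} gives $\cP\times_\cM S\cong(G/\boldsymbol\mu_e)\times S$. So $\cP\to\cM^\circ$ is affine.

Let $Y_0$ be a $\C$-point in the closure of $\cM^\circ$. It is the special fibre of a family over a smooth pointed curve whose generic fibre lies in $\cM^\circ$. After finite base change, the generic fibre comes from a triple. By Theorem~\ref{kmod} and Lemma~\ref{extend}, this triple has a K-semistable limit $\tau_0$ after further base change. By the same results, $\tau_0$ degenerates to a K-polystable triple $\tau_{00}$.

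The K-moduli space is separated, so $Y_0$, $\Phi(\tau_0)$ and $\Phi(\tau_{00})$ have the same image in it. By Proposition~\ref{ps}, $\Phi(\tau_{00})$ is the unique closed point of $\cM$ over that image. It therefore lies in the closure of $Y_0$. Since $\cM^\circ$ is open, it contains $Y_0$. Thus $\cM^\circ$ is closed, and its good moduli space $\mathsf M^\circ$ is a union of connected components of the K-moduli space.

Direct image along $\cP\to\cM^\circ\to\mathsf M^\circ$ is exact on quasi-coherent sheaves, because the first map is affine. Moreover, $\cP$ and $\cM^\circ$ have the same \'etale sheaf of isomorphism classes: surjectivity follows from smoothness, and injectivity from Lemma~\ref{isom}. So they have the same regular functions over each open subset of $\mathsf M^\circ$. Hence $\cP\to\mathsf M^\circ$ is a good moduli space.
\end{proof}

It remains to check the two properties for conics.

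\begin{lemma}\label{conicD}
For $d\ge2$, the conic shape satisfies \textup{(D)}.
\end{lemma}

\begin{proof}
We write $L$ for $\theta^*L$ and use $B\sim2L$, so that $x,y\in H^0(H+L)$. The divisors $H$ and $L$ are Cartier over the smooth locus of $V$. They are also Cartier outside $\{z=0\}\cup\{x=y=0\}$, a set which is finite over $V$ by Lemma~\ref{conic}. So they are Cartier on an open set $Y^*$ whose complement has codimension at least $3$.

Let $Y_A$ be a deformation of $Y$. Cartier divisor classes on $Y$ lift to $Y_A$, and $H^1(\cO_{Y^*})=0$. By Lemma~\ref{log}, the classes $H$ and $L$ therefore lift uniquely to line bundles $\mathcal H$ and $\cL$ on $Y_A^*$. Put
\[
C_{i,k}=H^0(Y_A^*,\mathcal H^i\otimes\cL^k),\qquad C=\bigoplus_{k\ge0}C_{0,k}.
\]

We claim that $H^1(Y^*,iH+kL)=H^1(Y,iH+kL)$ vanishes if $k\ge i\ge0$, and also if $(i,k)=(1,0)$. In the first case the divisor is nef, since $H+L$ is semiample by Lemma~\ref{conic}. In the second case $R^1\theta_*\cO(H)=0$ by relative vanishing, and $\theta_*\cO(H)\cong\cO_V\oplus\cO_V(-L)^{\oplus2}$. Here $H^1(V,-L)$ is dual to $H^{d-1}(V,K_V+L)$, which is zero because $d\ge2$. So in these degrees $C_{i,k}$ is flat over $A$ and reduces to $H^0(Y,iH+kL)$.

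Lift $x,y$ to $C_{1,1}$ and $z$ to $C_{1,0}$. By \eqref{eq:push} and Nakayama's lemma, there is a relation
\[
xy=\gamma_1x^2+\gamma_2y^2+(g_1x+g_2y)z+\tilde fz^2,
\]
with $\gamma_i\in\fm$, $g_i\in\fm C_{0,1}$, and $\tilde f\in C_{0,2}$ lifting $f$. By Hensel's lemma, $xy-\gamma_1x^2-\gamma_2y^2$ factors over $A$. So we may change the lifts to make $\gamma_1=\gamma_2=0$. Replacing $x,y$ by $x-g_2z$ and $y-g_1z$ turns the relation into $xy=f_Az^2$.

The map $C[x,y,z]/(xy-f_Az^2)\to\bigoplus C_{i,k}$ is bijective in degrees $k\ge i\ge0$. Indeed, both sides are flat there, and the map is bijective modulo $\fm$ by \eqref{eq:push}. Since $H+2L$ is ample, $Y_A$ is the Proj of the part where $k=2i$. Giving $x$ and $y$ the weights $1$ and $-1$, and giving $z$ and $C$ the weight $0$, extends the action.
\end{proof}

\begin{lemma}\label{conicI}
For $d\ge2$, the conic shape satisfies \textup{(I)}.
\end{lemma}

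\begin{proof}
Call a $\Q$-Cartier prime divisor \emph{negative} if it has negative degree on every curve it contains. The two components of $H$ are disjoint, and on each of them $H\sim_\Q-L$. So they are negative. We show that there is no other negative divisor $E$.

Such an $E$ is $\T$-invariant, since otherwise a translate would meet some curve of $E$ non-negatively. So $E$ lies over a prime divisor $Z\subset V$. Its image $\bar E$ in the conic bundle of Lemma~\ref{conic} is again negative. It has degree zero on the fibres, so it contains no whole fibre. Hence $Z$ is a component of $B$, and we may assume that $\bar E$ is the locus $\bar x=0$ over $Z$.

Choose a curve in $Z$. Over its normalization, the locus $\bar y=0$ is a ruled surface. The divisor $\bar E$ pulls back to a positive multiple of the section $\bar x=\bar y=0$ of this surface. This section has normal bundle $kL$, which has positive degree. So $\bar E$ is positive on the image of the section, which is a curve in $\bar E$. This is a contradiction.

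An isomorphism $Y_1\to Y_2$ therefore preserves $H$. It also preserves $\theta$, which is defined by $-(K_Y+H)=\theta^*(-K_V)$. On the generic fibre $\P^1$ it preserves $\{0,\infty\}$, so it has the form $\chi\mapsto g\chi^{\pm1}$. This proves (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}]
Apply Proposition~\ref{general} to the conic shape, using Lemmas~\ref{conicD} and~\ref{conicI}. The volume is given by \eqref{eq:c}.
\end{proof}

\section{Examples}

\begin{exa}
Let $V=\P^3$, $L=\cO(2)$, and let $B$ be any quartic surface. Then $a=13/75$, and $Y$ is a fourfold of volume $240$. The smooth members were shown to be K-polystable in \cite{Mal24}. For coefficients below $1/3$, the K-moduli stack of these pairs and their limits is the GIT stack of quartic surfaces \cite[Theorem 1.1]{ADL23}. So the locus $V\cong\P^3$ is closed in $\cP$. It is open because $\P^3$ is rigid. By Theorem~\ref{moduli}, the connected component of the K-moduli space containing these fourfolds is the scheme $|\cO_{\P^3}(4)|/\!/\mathrm{SL}_4$. In particular, it is normal of dimension $19$.
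\end{exa}

\begin{exa}
Let $V=\P^2/\boldsymbol\mu_3$, with weights $(0,1,-1)$. Let $L$ and $B$ be the images of the line $x_0=0$ and the conic $x_1x_2=x_0^2$. Then $B\sim2L$, and neither divisor is Cartier. Here $r=3$ and $a=33/152$. The plane with this multiple of a smooth conic is K-polystable (see \cite[Section 5]{Mal24}). By \cite{LZ22}, so is its quasi-\'etale quotient $(V,aB)$. Hence $Y(V,L,B)$ is K-polystable.
\end{exa}

\section{Other Coefficients}

We now prove Theorem~\ref{all}. Throughout this section $e=1$ and $q=0$. Thus $\psi=\varphi$, and a triple is just a pair $(V,B)$.

\begin{lemma}\label{tune}
For every rational $c\in(0,r)$ there is a shape with coefficient $c$. It can be chosen so that $\rk M\ge3$ and $\psi$ is invariant under translation by some nonzero $u_0\in P\cap M$.
\end{lemma}

\begin{proof}
Let $k\ge2$, and use coordinates $(y_0,\dots,y_k,s_1,s_2,s_3)$ on $\R^{k+4}$. Put
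\[
t=\max_{1\le i\le k}|y_i|,\qquad\psi=\max(t,|y_0|).
\]
For rational numbers $\rho\in(0,r)$ and $\lambda\in[0,1]$, and an integer $b>1/r$, define $P$ by
\[
|s_1|+t/\rho\le1,\qquad|s_2|+\lambda t/\rho\le1,\qquad|s_3|+b|y_0|\le1 .
\]
Let $j$ be a common denominator of $1/\rho$ and $\lambda/\rho$, and let $M=\Z\times(j\Z)^k\times\Z^3$. Each facet normal of $P$ lies in $N$. It is primitive, because one of its $s$-coordinates is $\pm1$. We take $u_0$ to be the unit vector in the direction $s_1$.

Condition (S1) is clear. For (S2), let $u_1=u_2$ be the unit vector in the direction $y_0$, and let $u_3$ be $j$ times the unit vector in the direction $y_1$.

For (S3), take a function that is linear on each cone of linearity of $\psi$. After subtracting a linear function, it does not depend on $s$. It is then determined by its values at the vertices of the cube $[-1,1]^{k+1}$, and it is affine on each facet. Since $k+1\ge3$, these values satisfy the parallelogram relation on every two-dimensional face. So they are the values of one affine function. Hence the original function is linear up to a multiple of $\psi$.

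It remains to choose the parameters. Integrating out $s$ in \eqref{eq:c}, we see that the coefficient of the shape is the mean of $\psi$ for the density
\begin{equation}\label{eq:density}
(r-\psi)^d(1-t/\rho)(1-\lambda t/\rho)(1-b|y_0|)\qquad\text{on }\{t\le\rho,\ |y_0|\le1/b\}.
\end{equation}
As $b\to\infty$, this mean tends to the mean $\gamma_k(\rho,\lambda)$ of $t$ for the density
\[
t^{k-1}(r-t)^d(1-t/\rho)(1-\lambda t/\rho)\qquad\text{on }[0,\rho].
\]
The function $\gamma_k$ is continuous in the real variables $\rho$ and $\lambda$. It is less than $\rho$, and it tends to $\rho$ as $k\to\infty$. It is strictly decreasing in $\lambda$, because increasing $\lambda$ multiplies the density by a strictly decreasing function of $t$.

Choose $\rho_1\in(c,r)$ and $k$ with $\gamma_k(\rho_1,\frac12)>c$. Since $\gamma_k(c,\frac12)<c$, there is $\rho_0\in(c,\rho_1)$ with $\gamma_k(\rho_0,\frac12)=c$. For a rational $\rho$ close to $\rho_0$ we have
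\[
\gamma_k(\rho,1)<c<\gamma_k(\rho,0).
\]
Choose $b$ so large that the same inequalities hold for the means of \eqref{eq:density}. The integral of $\psi-c$ against \eqref{eq:density} is an affine function of $\lambda$ with rational coefficients. It is positive at $0$ and negative at $1$. So it vanishes at a rational $\lambda\in(0,1)$, and for this $\lambda$ the coefficient is exactly $c$.
\end{proof}

\begin{lemma}\label{quotient}
Take a shape as in Lemma~\ref{tune}. There is a sublattice $M'\subset M$ of prime index such that $(M',P,\psi)$ is a shape satisfying \textup{(D)} and \textup{(I)}.
\end{lemma}

\begin{proof}
\emph{Choice of the lattice.} Let $Y$ range over the varieties given by the original shape and K-semistable triples. They are K-semistable of fixed dimension $n$ and fixed volume, so they form a bounded family. Choose $k$ such that, for all of them, $-kK_Y$ is very ample and the ring $R^{(k)}=\bigoplus_iH^0(-ikK_Y)$ is generated in degree one with quadratic relations. Every vertex of $kP$ is then a weight of $H^0(-kK_Y)$, since a multiple of it is a weight in the corresponding higher degree.

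Choose $\xi\in N$ that is injective on $2kP\cap M$, and put $w=\max_{u\in kP}\langle u,\xi\rangle$. Choose a prime
\[
p>\max\big(4w^2,\ (n+1)^n/\vol(-K_Y)\big).
\]
Let $\Gamma=\xi(\boldsymbol\mu_p)\subset\T$ and $M'=\{u\in M:\langle u,\xi\rangle\equiv0\bmod p\}$. Then
\begin{equation}\label{eq:separate}
\text{distinct points of $2kP\cap M$ give distinct characters of $\Gamma$.}
\end{equation}

The facet normals remain primitive in the dual lattice $N+\Z\xi/p$. Otherwise $\xi$ would be a multiple of one of them modulo $p$, contradicting \eqref{eq:separate} on the vertices of a facet of $kP$. Also $\langle u_0,\xi\rangle\not\equiv0\bmod p$. So any element of $M$ can be moved into $M'$ by adding a multiple of $u_0$, and (S2) still holds. Conditions (S1) and (S3) are unaffected. The variety given by the new shape is $Y'=Y/\Gamma$.

By \eqref{eq:separate}, the fixed points of $\Gamma$ in $Y\subset\P(H^0(-kK_Y)^\vee)$ are fixed by $\T$. They form a set which is finite over $V$, and so has codimension at least $\rk M\ge3$. The group $\Gamma$ acts freely on its complement $Y^*$.

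\emph{Property \textup{(D)}.} Let $Y'_A$ be a deformation of $Y'$. The \'etale $\Gamma$-cover $Y^*\to Y^*/\Gamma$ lifts uniquely to a cover $Y_A^*$ of the corresponding open subset of $Y'_A$. By Koll\'ar's condition, the pullback of $\omega^{[-k]}_{Y'_A/A}$ is a $\Gamma$-linearized line bundle $\mathcal N$ lifting $\cO_{Y^*}(-kK_Y)$. For $i\ge0$ we have
\[
H^1(Y^*,-ikK_Y)=H^1(Y,-ikK_Y)=0.
\]
So $\widetilde R=\bigoplus_iH^0(\mathcal N^i)$ is a flat $\Gamma$-equivariant deformation of $R^{(k)}$, and $\Proj\widetilde R^\Gamma=Y'_A$.

Choose a $\Gamma$-equivariant isomorphism $\widetilde R_1\cong H^0(-kK_Y)\otimes A$ lifting the identity. It lets $\T$ act on $\operatorname{Sym}_A\widetilde R_1$. By flatness and Nakayama's lemma, $\widetilde R$ is the quotient of this algebra by an ideal generated in degree two. The module of quadratic relations is $\Gamma$-invariant, so by \eqref{eq:separate} it is $\T$-invariant. Hence $\T$ acts on $\widetilde R$, and $\T/\Gamma$ acts on $Y'_A$.

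\emph{Property \textup{(I)}.} The group $\Cl(Y)$ has no element of order $p$. Such an element would give a quasi-\'etale cyclic cover of volume $p\vol(-K_Y)>(n+1)^n$. This cover would be K-semistable by \cite{LZ22,Zhu21}, whereas a K-semistable $\Q$-Fano $n$-fold has volume at most $(n+1)^n$ by \cite{Fuj18}.

The kernel of $\Cl(Y')\to\Cl(Y)$ is the subgroup of order $p$ that defines the cyclic cover $Y\to Y'$. By the previous paragraph, it consists of all elements of $\Cl(Y')$ killed by $p$. So an isomorphism $Y_1'\to Y_2'$ lifts to an isomorphism $\alpha\colon Y_1\to Y_2$, which respects the actions of $\Gamma$ up to an automorphism of $\Gamma$.

Let $\Omega_i\subset[-w,w]$ be the set of $\xi$-weights of $H^0(-kK_{Y_i})$. Both sets contain $w$, and $\alpha$ shows that $b\,\Omega_1\equiv\Omega_2\bmod p$ for some $b$ prime to $p$. Choose $a_i\in\Omega_i$ with $bw\equiv a_2$ and $ba_1\equiv w$. Then $a_1a_2\equiv w^2\bmod p$. Since $p>2w^2$, this is an equality. So $a_2=\pm w$ and $b\equiv\pm1$.

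After composing with $\iota$, we may therefore assume that $\alpha$ is $\Gamma$-equivariant. By \eqref{eq:separate}, it then preserves the $\T$-weight spaces of $H^0(-kK_{Y_i})$. So it is $\T$-equivariant, and the given isomorphism is $\T/\Gamma$-equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
Take the shape given by Lemmas~\ref{tune} and~\ref{quotient}. Its coefficient is $c$, because the ratio in \eqref{eq:c} does not depend on the lattice. Part (1) follows from Propositions~\ref{ss} and~\ref{ps}, and part (2) from Proposition~\ref{general}.
\end{proof}

\subsection{Examples with Other Coefficients}

\begin{exa}
Consider the K-moduli spaces of plane curves in \cite{ADL24} and of quartic K3 surfaces in \cite{ADL23}, at any rational coefficient. Each is the closure of the locus where $V$ is a projective space, and this locus is open in $\cP$. By Theorem~\ref{all} and Remark~\ref{compare}, each nonempty one, with its reduced structure, is an irreducible component of a K-moduli space of $\Q$-Fano varieties. This includes the spaces at the walls and those in which $V$ degenerates.
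\end{exa}

\end{document}
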